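\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\vone}{{\boldsymbol{1}}}
\newcommand{\vzero}{{\boldsymbol{0}}}
\newcommand{\ind}{\mathrm{I}}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\begin{document}

\title[Return times and asymptotic polarization]{Countable networks of reinforced stochastic processes: return times and the probability of asymptotic polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the network affects the \emph{asymptotic polarization} of interacting reinforced stochastic processes, that is, the convergence of all the inclinations to $0$ or to $1$. The network is irreducible, finite or countably infinite, and the reinforcement sequence satisfies $r_n\sim cn^{-\gamma}$. Let $\tau$ be the return time of the Markov chain defined by the interaction matrix. For $1/2<\gamma<1$, polarization has positive probability if and only if $E[\tau^{\gamma/(1-\gamma)}]<\infty$. When it occurs, the actions of the agents are eventually constant if $E[\tau^{1/(1-\gamma)}]<\infty$, and they are not otherwise. For $\gamma\le 1/2$ the criterion for polarization is positive recurrence, and for $\gamma=1$ we find the critical value of $c$. We also find the size of the probability for $1/2<\gamma<1$. On networks with a spectral gap, minus its logarithm is comparable, uniformly in the number of agents, to the exponential of the R\'enyi entropy of order $1/\gamma$ of the influence vector.

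\medskip
\noindent{\em Key-words:} reinforced stochastic processes, interacting urns, infinite networks, polarization, fixation, return times, R\'enyi entropy.
\end{abstract}

\maketitle

\section{Introduction: setting and scope}\label{sec:intro}

A basic question about agents who influence one another is whether they end up at an extreme position, and how the answer depends on who listens to whom. We study it for the networks of reinforced stochastic processes introduced in \cite{CDLM,ACG17}, allowing infinitely many agents.

Let $V$ be a finite or countably infinite set with at least two elements. Let $W=[w_{l_1,l_2}]_{l_1,l_2\in V}$ be an irreducible non-negative \emph{interaction matrix}, where $w_{l_1,l_2}$ is the influence of $l_1$ on $l_2$, normalized so that $K=W^\top$ is stochastic. Agent $l$ has an \emph{inclination} $Z_{n,l}\in[0,1]$ and takes an \emph{action} $X_{n+1,l}\in\{0,1\}$ according to
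\begin{equation}\label{eq:model}
X_{n+1,l}=\ind\{U_{n+1,l}<(KZ_n)_l\},\qquad Z_{n+1}=(1-r_n)Z_n+r_nX_{n+1}.
\end{equation}
The $U_{n,l}$ are independent, uniform on $[0,1)$ and independent of $Z_0$. We write $\cF_n=\sigma(Z_0,U_1,\dots,U_n)$. Unless otherwise stated, the following two assumptions are in force.

\begin{assumption}\label{ass:init}
The $Z_{0,l}$ are independent, $\theta\le E[Z_{0,l}]\le1-\theta$ for some $\theta>0$ and all $l$, and $P(Z_0\in\{\vzero,\vone\})=0$. (The last requirement is automatic when $V$ is infinite.)
\end{assumption}

\begin{assumption}\label{ass:r}
$0<r_n<1$ and $\lim_n n^\gamma r_n=c$, with $c>0$ and $0<\gamma\le1$.
\end{assumption}

For $z\in\{0,1\}$, the events of \emph{asymptotic polarization} and of \emph{fixation} at $z$ are
\[
\Pi_z=\bigcap_{l\in V}\{\lim_n Z_{n,l}=z\},\qquad
\Phi_z=\bigcap_{l\in V}\{X_{n,l}=z\text{ eventually}\}\subseteq\Pi_z.
\]

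For finite $V$, Aletti, Crimaldi and Ghiglietti characterized almost sure synchronization in \cite{ACGcomplete} and studied polarization in \cite{ACG}. When $\sum_n(r_n-cn^{-\gamma})$ converges, they showed that polarization is almost sure for $\gamma\le1/2$ and negligible for $\gamma=1$, $c\le1$, and that it has probability in $(0,1)$ in the remaining cases. The matrix $W$ plays no role in this classification, which therefore does not say how the network promotes or prevents polarization. They also point out that a barrier might be reached without fixation \cite[Section 4]{ACG}, a possibility left open for a single urn in \cite{Sid}.

We show that these phase transitions are governed by the network, and that the classification of \cite{ACG} is the extreme case of a general one. Let $(\xi_j)_{j\ge0}$ be the Markov chain with transition matrix $K$, which moves from an agent to one of those she listens to. For $A\subseteq V$ set
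\[
T_A=\min\{j\ge0:\xi_j\in A\},\qquad \tau_A=\min\{j\ge1:\xi_j\in A\}.
\]
Fix any agent $o$, and let $\tau$ be distributed as $\tau_{\{o\}}$ when $\xi_0=o$. If $K$ is positive recurrent, that is $E[\tau]<\infty$, let $v$ be its invariant probability (the \emph{influence vector}) and set
\[
\varrho=\inf_{A\text{ finite}}\ \limsup_{j\to\infty}P_v(T_A>j)^{1/j}.
\]
Otherwise set $\varrho=1$.

Our main result (Theorems \ref{th:pol} and \ref{th:fix}) is that, for $1/2<\gamma<1$ and on \emph{every} irreducible network,
\[
P(\Pi_z)>0\iff E\big[\tau^{\frac{\gamma}{1-\gamma}}\big]<\infty,\qquad
P(\Phi_z)>0\iff E\big[\tau^{\frac{1}{1-\gamma}}\big]<\infty,
\]
and that $\Pi_z=\Phi_z$ almost surely when the second moment condition holds. No reversibility, bound on the degrees or regularity of the tail of $\tau$ is assumed. Between the two conditions lies a phase with no finite counterpart: the inclinations can converge to $0$ while every agent takes action $1$ infinitely often. Table \ref{tab} collects the results for all $\gamma$. On a finite network all the moments of $\tau$ are finite and $\varrho=0$, which gives back the thresholds of \cite{ACG}.

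\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{l|c|c|c}
\hline
$P(\Pi_0\cup\Pi_1)$ & $0<\gamma\le1/2$ & $1/2<\gamma<1$ & $\gamma=1$\\
\hline
$=0$ & $E[\tau]=\infty$ & $E[\tau^{\frac\gamma{1-\gamma}}]=\infty$ & $c(1-\varrho)<1$\\
$\in(0,1)$, no fixation & never & $E[\tau^{\frac\gamma{1-\gamma}}]<\infty=E[\tau^{\frac1{1-\gamma}}]$ & never\\
$\in(0,1)$, by fixation & never & $E[\tau^{\frac1{1-\gamma}}]<\infty$ & $c(1-\varrho)>1$\\
$=1$ & $E[\tau]<\infty$ & never & never\\
\hline
\end{tabular}
\\[5pt]
\caption{The regimes of an irreducible countable network.}\label{tab}
\end{table}

On a large finite network the relevant question is how large the probability is. For $1/2<\gamma<1$ we answer it in terms of
\begin{equation}\label{eq:Neff}
N_\gamma=\Big(\sum_l v_l^{1/\gamma}\Big)^{-\gamma/(1-\gamma)},
\end{equation}
the exponential of the R\'enyi entropy of order $1/\gamma$ of $v$, also known as a Hill number \cite{Hill}. It equals the number of agents when $v$ is uniform. Theorem \ref{th:size} shows that $-\ln P(\Pi_z)$ is at least of order $N_\gamma$ on every positive recurrent network, and exactly of this order on networks whose spectral gap is bounded below.

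Two points are not settled here. The boundary case $c(1-\varrho)=1$ of $\gamma=1$ is only partly covered, and we do not study fixation for $\gamma\le1/2$.

The closest earlier results, besides \cite{ACG}, concern a single process \cite{Pem,LPT,Sid}. Finite hierarchical networks are studied in \cite{Yang}, and urns on countable graphs, with a different interaction, in \cite{Qin}. Tails of excursion times also appear in the clustering criteria for time-homogeneous seed-bank models \cite{GHO}. We borrow the following ideas. Theorem \ref{th:mart} refines the Laplace transform argument of \cite[Proposition 2.3]{Sid}. Theorem \ref{th:lower} rests on the moment duality familiar from the voter model and from $\Lambda$-coalescents \cite{HL,BLG}, and its controls are inspired by the $\delta_n$-fixation of \cite{ACG}. The upper bound in Theorem \ref{th:size} uses the $\ell^1$--$\ell^2$ splitting of \cite{MS}.

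The paper is organized as follows. Section \ref{sec:mart} gives a summability test for martingales that converge to a barrier. Section \ref{sec:general} contains two general results for networks, one producing polarization and one excluding it. Section \ref{sec:pol} establishes Table \ref{tab}, Section \ref{sec:size} finds the size of the probability, and Section \ref{sec:ex} gives examples. Auxiliary facts are proved in the appendix.

\section{A summability test for a class of martingales}\label{sec:mart}

As in \cite{ACG}, consider a martingale $(M_n)_n$ with respect to a filtration $(\mathcal G_n)_n$, with values in $[0,1]$, such that
\begin{equation}\label{eq:mart}
M_{n+1}=(1-r_n)M_n+r_nY_{n+1},\qquad Y_{n+1}\in[0,1],\quad E[Y_{n+1}|\mathcal G_n]=M_n.
\end{equation}
Let $M_\infty$ be its limit and $R_n=\sum_{k\ge n}r_k^2$. The hypotheses of the next result hold under Assumption \ref{ass:r} when $\gamma>1/2$.

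\begin{theorem}\label{th:mart}
If $0<R_n<\infty$ and $R_{n+1}/R_n\to1$, then
\[
\sum_n\frac{r_n^2}{R_n^2}\,M_n<\infty\qquad\text{a.s. on }\{M_\infty=0\}.
\]
\end{theorem}

\begin{proof}
Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$ and $Y_{n+1}^2\le Y_{n+1}$, for $u\ge0$ we have
\[
E[e^{-uM_{n+1}}|\mathcal G_n]\le\exp\big(-(u-\tfrac12r_n^2u^2)M_n\big).
\]
Take $n_0$ such that $R_n\le\frac32R_{n+1}$ for $n\ge n_0$. For $\epsilon>0$ put $u_n=1/(R_n+\epsilon)$. For $n\ge n_0$ we have $u_n\le u_{n+1}\le\frac32u_n$ and $u_{n+1}-u_n=r_n^2u_nu_{n+1}$, so that
\[
u_{n+1}-\tfrac12r_n^2u_{n+1}^2\ge u_n+\tfrac14r_n^2u_n^2.
\]
Hence $\exp(-u_nM_n+\frac14\sum_{k=n_0}^{n-1}r_k^2u_k^2M_k)$, $n\ge n_0$, is a supermartingale with mean at most $1$. On $\{M_\infty=0\}$ we have $u_nM_n\le M_n/\epsilon\to0$, and Fatou's lemma gives
\[
E\Big[\ind\{M_\infty=0\}\exp\Big(\frac14\sum_{k\ge n_0}\frac{r_k^2M_k}{(R_k+\epsilon)^2}\Big)\Big]\le1.
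\]
Let $\epsilon\downarrow0$ and use monotone convergence.
\end{proof}

\section{General results for a countable network}\label{sec:general}

We first fix some notation. Measures on $V$ are row vectors, functions are column vectors, and $e_l$ is the $l$-th unit vector. The letters $C$ and $\kappa$ denote positive constants that may change from line to line. They may depend on $(r_n)_n$, on $\theta$ and on the exponents in the statements, but \emph{not on the network}. The symbol $\asymp$ means that a ratio lies between two such constants. Set
\[
\Gamma_n=\sum_{k<n}r_k,\qquad t_n=1+\Gamma_n,\qquad \beta=\frac{\gamma}{1-\gamma}\quad(\gamma<1).
\]
For $1/2<\gamma<1$ we have $\beta>1$ and
\begin{equation}\label{eq:orders}
t_n\asymp(n+1)^{1-\gamma},\qquad r_n\asymp t_n^{-\beta},\qquad R_n\asymp t_n^{1-\beta}.
\end{equation}
For $\gamma=1$ we have $\Gamma_n\sim c\ln n$ and $r_n\asymp R_n\asymp(n+1)^{-1}$.

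Let $B_0,B_1,\dots$ be independent Bernoulli variables with means $r_0,r_1,\dots$, independent of everything else, and let $J_{k,n}=B_k+\dots+B_{n-1}$. For a substochastic matrix $G$ and $k\le n$ write
\[
G_{k,n}=\prod_{j=k}^{n-1}\big((1-r_j)I+r_jG\big)=E\big[G^{J_{k,n}}\big].
\]
Put $\varepsilon_0=Z_0-E[Z_0]$, $\varepsilon_k=X_k-KZ_{k-1}$ for $k\ge1$, and $r_{-1}=1$. The variables $\varepsilon_{k,l}$ are centered and orthogonal, and \eqref{eq:model} gives, for $m\le n$,
\begin{equation}\label{eq:decomp}
\begin{split}
Z_n&=K_{m,n}Z_m+\sum_{k=m+1}^nr_{k-1}K_{k,n}\varepsilon_k,\\
Z_n-E[Z_n]&=\sum_{k=0}^nr_{k-1}K_{k,n}\varepsilon_k.
\end{split}
\end{equation}
When $K$ is positive recurrent, $\tZ_n=vZ_n$ satisfies \eqref{eq:mart} with $Y_{n+1}=vX_{n+1}$, and we denote its limit by $\tZ_\infty$. Since $\vone-Z_n$ follows the same model as $Z_n$, all the proofs are written for the barrier $z=0$.

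Our first result bounds the cost of suppressing action $1$. A \emph{control} is a family $\delta_{n,l}\in[0,1]$ with finitely many non-zero entries for each $n$. Given a starting time $m$ and a vector $\zeta_m\in[0,1]^V$, define for $n\ge m$
\[
\zeta_{n+1,l}=(1-r_n)\zeta_{n,l}+r_n(1-\delta_{n,l})(K\zeta_n)_l,
\]
and define the \emph{energy}
\[
\cE=\sum_{n\ge m}\sum_l\delta_{n,l}(\delta_{n,l}+r_n)(K\zeta_n)_l.
\]

\begin{theorem}\label{th:lower}
For any control the following hold.
\begin{itemize}
\item[(a)] Let $K$ be positive recurrent, $m=0$ and $\zeta_0=\vone$. If $v\zeta_n\to0$, then $P(\tZ_\infty=0)\ge\theta^{\cE}$.
\item[(b)] Let $\zeta_m=Z_m$. Given $\cF_m$, the probability that $X_{n+1,l}=1$ for some $n\ge m$ and $l$ with $\delta_{n,l}=1$ is at most $\cE$.
\end{itemize}
\end{theorem}

\begin{proof}
{\em First step (an elementary inequality):} For $r\in(0,1)$, $\delta\in[0,1]$ and any integer $h\ge0$,
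\begin{equation}\label{eq:elem}
p_h:=1-(1-r)^h\le(1-\delta)rh+\delta(\delta+r).
\end{equation}
If $p_h\le\delta+r$, this follows from $p_h=(1-\delta)p_h+\delta p_h$ and $p_h\le rh$. Otherwise $h\ge1$ and $p_{h-1}\ge p_h-r>\delta$. Then $p_h-p_{h-1}=r(1-p_{h-1})\le(1-\delta)r$, and we conclude by induction on $h$.

\smallskip
\noindent{\em Second step (mixed moments):} In case (a) let $\varphi(x)=\theta^x$ and $E_*=E$. In case (b) let $\varphi(x)=1-x$ and $E_*=E[\,\cdot\,|\cF_m]$. In both cases $\varphi$ is convex and decreasing. Let $\mathcal S_n$ be the event that $X_{k+1,l}=0$ whenever $m\le k<n$ and $\delta_{k,l}=1$, and let $\cE_n$ be the part of $\cE$ coming from the times $k<n$. We claim that, for every finitely supported row vector $h$ of non-negative integers,
\begin{equation}\label{eq:moments}
E_*\Big[\ind_{\mathcal S_n}\prod_l(1-Z_{n,l})^{h_l}\Big]\ge\varphi(h\zeta_n+\cE_n).
\end{equation}
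For $n=m$ this follows from independence and Jensen's inequality in case (a), and from $\prod_l(1-x_l)^{h_l}\ge1-\sum_lh_lx_l$ in case (b).

Assume \eqref{eq:moments} at time $n$. On an auxiliary space, with expectation $E'$, take independent variables $i_l\sim\mathrm{Bin}(h_l,r_n)$ and $\eta_l\sim K(l,\cdot)$. Set $\chi_l=1$ if $i_l\ge1$ or $\delta_{n,l}=1$, and $\chi_l=0$ otherwise. Expanding the powers of $1-Z_{n+1,l}=(1-r_n)(1-Z_{n,l})+r_n(1-X_{n+1,l})$ gives
\[
\ind_{\mathcal S_{n+1}}\prod_l(1-Z_{n+1,l})^{h_l}
=\ind_{\mathcal S_n}E'\Big[\prod_l(1-Z_{n,l})^{h_l-i_l}(1-X_{n+1,l})^{\chi_l}\Big].
\]
Given $\cF_n$ the actions are independent, and $1-X_{n+1,l}$ has mean $E'[1-Z_{n,\eta_l}]$. The conditional expectation of the last display is therefore
\[
\ind_{\mathcal S_n}E'\Big[\prod_l(1-Z_{n,l})^{h'_l}\Big],\qquad h'=h-i+\sum_l\chi_le_{\eta_l}^\top.
\]
We have $E'[\chi_l]\le(1-\delta_{n,l})r_nh_l+\delta_{n,l}(\delta_{n,l}+r_n)$, by \eqref{eq:elem} if $\delta_{n,l}<1$ and trivially if $\delta_{n,l}=1$. Hence
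\[
E'[h'\zeta_n]=(1-r_n)h\zeta_n+\sum_lE'[\chi_l](K\zeta_n)_l\le h\zeta_{n+1}+\cE_{n+1}-\cE_n.
\]
The induction hypothesis for $h'$ and Jensen's inequality now give \eqref{eq:moments} at time $n+1$.

\smallskip
\noindent{\em Third step (conclusion):} For (b), take $h=0$ and let $n\to\infty$. For (a), average \eqref{eq:moments} over a multinomial $h$ with parameters $j$ and $v$. By Jensen's inequality, $E[(1-\tZ_n)^j]\ge\theta^{\,jv\zeta_n+\cE}$. Let $n\to\infty$ and then $j\to\infty$.
\end{proof}

The second result goes in the opposite direction. It says that agents who are slow to be reached from any finite set keep the inclinations from decaying fast.

\begin{theorem}\label{th:zero-one}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $1/2<\gamma<1$ and $b(s)=(1+s)^q$ with $q\le\beta$; set $\widehat b_j=(j+1)^q$;
\item[(b)] $\gamma=1$ and $b(s)=e^{as}$ with $0<a<\min(1,1/c)$; set $\widehat b_j=(1-a)^{-j}$.
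\end{itemize}
Let $A_i\uparrow V$ be finite sets and $\mu_i$ probability vectors such that
\[
\sum_{j\ge0}\widehat b_j\,P_{\mu_i}(T_{A_i}>j)=\infty\qquad\text{for every }i.
\]
Then, almost surely, $\sum_nr_nb(\Gamma_n)\,\mu_iZ_n=\infty$ for at least one $i$.
\end{theorem}

\begin{proof}
Write $b_n=r_nb(\Gamma_n)$. In the first two steps we fix $i$ and drop it from the notation.

\smallskip
\noindent{\em First step (the network outside $A$):} Let $G$ be the restriction of $K$ to $A^c\times A^c$, and restrict $\mu$ to $A^c$ as well, so that $\mu G^j\vone=P_\mu(T_A>j)$. For $l\notin A$ set
\[
Z'_{0,l}=Z_{0,l},\qquad Z'_{n+1,l}=(1-r_n)Z'_{n,l}+r_n\ind\{U_{n+1,l}<(GZ'_n)_l\}.
\]
By induction $Z'_{n,l}\le Z_{n,l}$. Moreover, $Z'$ depends only on the variables $Z_{0,l}$ and $U_{n,l}$ with $l\notin A$. With $h_n=G_{0,n}\vone$ we have $\theta h_n\le E[Z'_n]\le h_n$.

The decomposition \eqref{eq:decomp} holds for $Z'$, with $G$ in place of $K$ and with orthogonal innovations $\varepsilon'_{k,l}$. These satisfy
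\begin{equation}\label{eq:innov}
E[(\varepsilon'_{k,l})^2]\le h_{k,l}.
\end{equation}
This is clear for $k=0$. For $k\ge1$ the left side is at most $(Gh_{k-1})_l$. Since $G$ commutes with $G_{0,k-1}$ and $G\vone\le\vone$, we have $Gh_{k-1}\le h_{k-1}$, and so $Gh_{k-1}\le h_k$.

Put $H_{k,n}=\mu G_{k,n}\vone$ and $H(s)=\mu e^{s(G-I)}\vone$. By Lemma \ref{lem:clock}(b), and because $b$ changes by a bounded factor on unit intervals,
\begin{equation}\label{eq:sum-int}
b_nH_{k,n}\asymp\int_{\Gamma_n}^{\Gamma_{n+1}}b(s)H(s-\Gamma_k)\,ds.
\end{equation}
We also have $\int_0^\infty b(s)e^{-s}\frac{s^j}{j!}\,ds\ge\kappa\widehat b_j$. In case (a) this follows from the law of large numbers for the Gamma distribution, and in case (b) from direct integration. The hypothesis thus gives $\int_0^\infty bH=\infty$.

\smallskip
\noindent{\em Second step (a second moment bound, uniform in $A$ and $\mu$):} Fix $n^*$ and put
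\[
Y=\sum_{n<n^*}b_n\,\mu Z'_n,\qquad \mathcal I=\int_0^{\Gamma_{n^*}}b(s)H(s)\,ds.
\]
By \eqref{eq:sum-int}, $E[Y]\asymp\sum_{n<n^*}b_nH_{0,n}\asymp\mathcal I$. We show that $\Var(Y)\le C\mathcal I^2$. We have
\[
Y-E[Y]=\sum_{k<n^*}r_{k-1}\,\phi_k\varepsilon'_k,\qquad \phi_k=\sum_{k\le n<n^*}b_n\,\mu G_{k,n}.
\]
For $k\le n\le n'$, each entry of $\mu G_{k,n'}$ is at most $H_{k,n'}$, and $\mu G_{k,n}h_k=H_{0,n}$. So \eqref{eq:innov} yields
\begin{equation}\label{eq:var}
\begin{split}
\Var(Y)&\le\sum_{k<n^*}r_{k-1}^2\sum_l\phi_{k,l}^2h_{k,l}\\
&\le2\sum_{n<n^*}b_nH_{0,n}\sum_{k\le n}r_{k-1}^2\sum_{n\le n'<n^*}b_{n'}H_{k,n'}.
\end{split}
\end{equation}
Let $\omega_{k,n}=\sup_{s\ge\Gamma_n}b(s)/b(s-\Gamma_k)$. By \eqref{eq:sum-int}, the innermost sum is at most $C\omega_{k,n}\mathcal I$. It remains to check that
\[
\sup_n\sum_{k\le n}r_{k-1}^2\,\omega_{k,n}\le C.
\]
In case (b), $\omega_{k,n}=e^{a\Gamma_k}=k^{ac+o(1)}$, and $ac<1$ suffices. In case (a), $r_{k-1}^2\le Cr_kt_k^{-\beta}$ and
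\[
t_k^{-\beta}\omega_{k,n}\le\Big(\frac{1+\Gamma_n}{(1+\Gamma_k)(1+\Gamma_n-\Gamma_k)}\Big)^\beta
\le\Big(\frac1{1+\Gamma_k}+\frac1{1+\Gamma_n-\Gamma_k}\Big)^\beta.
\]
The sum is then at most $C\int_0^\infty(1+s)^{-\beta}ds$, which is finite because $\beta>1$.

By the Paley--Zygmund inequality, $P(Y\ge E[Y]/2)\ge\kappa$. As $n^*\to\infty$ we have $E[Y]\to\infty$. Therefore the event $\Omega_i=\{\sum_nb_n\,\mu Z'_n=\infty\}$ has probability at least $\kappa$, with $\kappa$ independent of $i$.

\smallskip
\noindent{\em Third step (conclusion):} Let $\Omega_*$ be the event that $\sum_nb_n\,\mu_iZ_n<\infty$ for all $i$, and let $\mathcal H_i=\sigma(Z_{0,l},U_{n,l}:n\ge1,\ l\in A_i)$. The event $\Omega_i$ is disjoint from $\Omega_*$ and independent of $\mathcal H_i$. Hence $P(\Omega_*|\mathcal H_i)\le1-\kappa$ for all $i$. By L\'evy's zero--one law the left side converges almost surely to $\ind_{\Omega_*}$, so $P(\Omega_*)=0$.
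\end{proof}

\section{Probability of asymptotic polarization and of fixation}\label{sec:pol}

We start with the networks in which no agent retains a positive share of the influence.

\begin{theorem}[Null recurrent and transient networks]\label{th:null}
Suppose that $K$ is not positive recurrent, and replace Assumption \ref{ass:r} by $0<r_n<1$ and $\sum_nr_n=\infty$. Then $P(\lim_nZ_{n,l}=z)=0$ for every $l\in V$ and $z\in\{0,1\}$.
\end{theorem}

\begin{proof}
We have $K^j(l,l')\to0$ as $j\to\infty$, and $J_{k,n}\to\infty$ almost surely as $n\to\infty$. Hence $K_{k,n}(l,l')\to0$ for fixed $k,l,l'$.

Let $\phi$ be a bounded function of finitely many of the independent variables $Z_{0,l'}$, $U_{k,l'}$. The innovation $\varepsilon_{k,l'}$ has mean zero when $U_{k,l'}$ alone (or $Z_{0,l'}$, if $k=0$) is integrated out. So $E[\phi\,\varepsilon_{k,l'}]=0$ for all but finitely many $(k,l')$, and \eqref{eq:decomp} gives $\mathrm{Cov}(Z_{n,l},\phi)\to0$. By approximation in $L^1$, this extends to the indicator $\phi$ of $\{\lim_nZ_{n,l}=0\}$. For this choice $E[Z_{n,l}\phi]\to0$, while $E[Z_{n,l}]\ge\theta$. Hence $E[\phi]=0$.
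\end{proof}

The next proposition reduces the positive recurrent case to the martingale $\tZ$ and completes the first column of Table \ref{tab}. Parts (ii) and (iii) follow the finite case in \cite{ACG}.

\begin{prop}\label{prop:basic}
Let $K$ be positive recurrent and $z\in\{0,1\}$.
\begin{itemize}
\item[(i)] For each $l$, $Z_{n,l}\to\tZ_\infty$ in probability, and $\Pi_z=\{\tZ_\infty=z\}$ a.s.
\item[(ii)] If $\gamma\le1/2$, then $P(\Pi_1)=1-P(\Pi_0)=E[\tZ_0]$.
\item[(iii)] If $\gamma>1/2$, then $P(\Pi_0\cup\Pi_1)<1$.
\item[(iv)] For each $l$, almost surely $\Phi_0=\{\sum_nX_{n,l}<\infty\}=\{\sum_n(KZ_n)_l<\infty\}$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Since $r_n\to0$, we can choose $m=m(n)$ with $\Gamma_n-\Gamma_m\to\infty$ and $\sum_{k=m}^{n-1}r_k^2\to0$. By \eqref{eq:decomp},
\[
Z_{n,l}-\tZ_n=(K_{m,n}(l,\cdot)-v)Z_m+\sum_{k=m+1}^nr_{k-1}(K_{k,n}(l,\cdot)-v)\varepsilon_k.
\]
The first term vanishes by Lemma \ref{lem:clock}(a). The second has second moment at most $2\sum_{k=m}^{n-1}r_k^2$. This proves the convergence, and with it $\Pi_0\subseteq\{\tZ_\infty=0\}$ a.s. The reverse inclusion follows from $Z_{n,l}\le\tZ_n/v_l$.

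(ii) Let $p_n=(KZ_n)_o$. We have
\[
\sum_nr_n^2v_o^2\,E[p_n(1-p_n)]\le\sum_nE[(\tZ_{n+1}-\tZ_n)^2]\le1.
\]
By (i), $E[p_n(1-p_n)]\to E[\tZ_\infty(1-\tZ_\infty)]$. As $\sum_nr_n^2=\infty$, the limit is zero. Thus $\tZ_\infty$ is a Bernoulli variable with mean $E[\tZ_0]$.

(iii) By \cite[Proposition 2.6]{ACG}, a martingale \eqref{eq:mart} with $P(0<M_0<1)>0$ and $\sum_nr_n^2<\infty$ satisfies $P(M_\infty\in\{0,1\})<1$. Apply this to $\tZ$.

(iv) The second equality is the conditional Borel--Cantelli lemma. If $\sum_n(KZ_n)_l<\infty$ and $K(l,l')>0$, then $\sum_nZ_{n,l'}<\infty$. Since $r_k\ge\kappa r_n$ for $n>k$, each action $X_{k+1,l'}=1$ contributes to this last sum
\[
r_k\sum_{n>k}\prod_{j=k+1}^{n-1}(1-r_j)\ge\kappa\sum_{n>k}r_n\prod_{j=k+1}^{n-1}(1-r_j)=\kappa.
\]
So $\sum_nX_{n,l'}<\infty$. By irreducibility the property propagates to all the agents.
\end{proof}

For $1/2<\gamma<1$ it will be enough to control the single agent $o$. Let $G$ be obtained from $K$ by setting the row $o$ equal to zero. Then
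\begin{equation}\label{eq:taboo}
(KG^j\vone)_o=P(\tau>j),\qquad (KG^j)(o,o)=P(\tau=j+1).
\end{equation}
Let $\nu_k$ be the index of the $\tau$-th success among $B_{k+1},B_{k+2},\dots$, so that
\[
P(\nu_k=n)=r_nP(\tau=J_{k+1,n}+1).
\]

\begin{lemma}\label{lem:one}
Let $K$ be positive recurrent and $1/2<\gamma<1$. Fix $m\ge0$, $\zeta_m\in[0,1]^V$, $L\ge1$ and numbers $1\le d_n\le3t_n$, $n\ge m$. Put $f_n=t_n^\beta/d_n$ and suppose that
\begin{equation}\label{eq:drift}
E[f_{\nu_k}]\le f_k\Big(1+\frac{L}{2d_k}\Big)\qquad\text{for all }k\ge m.
\end{equation}
Consider the control $\delta_{n,o}=\delta_n=\min(1,L/d_n)$, with $\delta_{n,l}=0$ for $l\ne o$. Set $y_n=(K\zeta_n)_o$ and $y_n^0=(KG_{m,n}\zeta_m)_o$. Then
\[
\sum_{n\ge m}\frac{\delta_ny_n}{d_n}\le C\sum_{n\ge m}\frac{y_n^0}{d_n}
\qquad\text{and}\qquad
\cE\le CL\sum_{n\ge m}\frac{y_n^0}{d_n}.
\]
\end{lemma}

\begin{proof}
We have $\zeta_{n+1}=((1-r_n)I+r_nG)\zeta_n+r_n(1-\delta_n)y_ne_o$. Iterating and using \eqref{eq:taboo}, we obtain the renewal equation
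\[
y_n=y_n^0+\sum_{k=m}^{n-1}r_k(1-\delta_k)y_k\,P(\tau=J_{k+1,n}+1).
\]
Multiply by $r_nf_n$ and sum over $m\le n\le n^*$. By \eqref{eq:drift}, $(1-\delta_k)E[f_{\nu_k}]\le(1-\delta_k/2)f_k$. Hence
\[
\sum_{n=m}^{n^*}r_nf_ny_n\le\sum_{n\ge m}r_nf_ny_n^0+\sum_{k=m}^{n^*}(1-\delta_k/2)\,r_kf_ky_k.
\]
Rearranging and using $r_nf_n\asymp1/d_n$ gives the first bound. The second follows because $r_n\le C/t_n\le C/d_n$, so that $\delta_n+r_n\le CL/d_n$.
\end{proof}

We can now prove the main result.

\begin{theorem}[Polarization]\label{th:pol}
Let $1/2<\gamma<1$ and $z\in\{0,1\}$. Then $P(\Pi_z)>0$ if and only if $E[\tau^{\gamma/(1-\gamma)}]<\infty$. Moreover,
\[
P(\Pi_z)\ge\exp\big(-C\,E[\tau^{\gamma/(1-\gamma)}]^2\big).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{th:null} we may assume that $K$ is positive recurrent.

\smallskip
\noindent{\em First step (necessity):} Suppose that $E[\tau^\beta]=\infty$, and take finite sets $A_i\uparrow V$ containing $o$. By Lemma \ref{lem:return}(b), Theorem \ref{th:zero-one}(a) applies with $q=\beta-2$ and $\mu_i=v$. Thus $\sum_nr_nt_n^{\beta-2}\tZ_n=\infty$ almost surely. By \eqref{eq:orders}, $r_nt_n^{\beta-2}\asymp r_n^2/R_n^2$. Theorem \ref{th:mart} then gives $P(\tZ_\infty=0)=0$.

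\smallskip
\noindent{\em Second step (a control of finite energy):} Suppose that $E[\tau^\beta]<\infty$. We use Lemma \ref{lem:one} with $m=0$, $\zeta_0=\vone$ and $d_n=t_n$, so that $f_n=t_n^{\beta-1}$. For $t\ge1$ and $s\ge0$,
\[
(1+s/t)^{\beta-1}\le1+C(s+s^\beta)/t.
\]
By Lemma \ref{lem:clock}(c), condition \eqref{eq:drift} therefore holds with $L=CE[\tau^\beta]$. By \eqref{eq:taboo} and the Chernoff bound,
\[
y_n^0=P(\tau>J_{0,n})\le P(\tau>\Gamma_n/2)+e^{-\Gamma_n/8}.
\]
Since $\sum_{n:\,t_n\le x}t_n^{-1}\le Cx^\beta$, we get $\sum_ny_n^0/t_n\le CE[\tau^\beta]$. Hence $\cE\le CE[\tau^\beta]^2$ and $\sum_n\delta_ny_n/t_n<\infty$.

\smallskip
\noindent{\em Third step (proof of $v\zeta_n\to0$):} We have $\delta_n/t_n\ge t_n^{-2}$ and $\sum_nt_n^{-2}=\infty$, so $\liminf_ny_n=0$. Also $\sum_nr_n\delta_ny_n<\infty$, because $r_n\le C/t_n$. For $j\le n$ we can write
\[
\zeta_n=K_{j,n}\zeta_j-\sum_{k=j}^{n-1}r_k\delta_ky_k\,K_{k+1,n}e_o,
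\]
whence $y_n\ge(KK_{j,n}\zeta_j)_o-\sum_{k\ge j}r_k\delta_ky_k$. As $n\to\infty$, the first term tends to $v\zeta_j$ by Lemma \ref{lem:clock}(a). Thus $v\zeta_j\le\sum_{k\ge j}r_k\delta_ky_k\to0$. Theorem \ref{th:lower}(a) completes the proof.
\end{proof}

One more moment decides how the barrier is reached.

\begin{theorem}[Fixation]\label{th:fix}
Let $1/2<\gamma<1$ and $z\in\{0,1\}$.
\begin{itemize}
\item[(i)] If $E[\tau^{1/(1-\gamma)}]=\infty$, then $P(\Phi_z)=0$.
\item[(ii)] If $E[\tau^{1/(1-\gamma)}]<\infty$, then $\Phi_z=\Pi_z$ a.s., and so $P(\Phi_z)>0$.
\end{itemize}
\end{theorem}

\begin{proof}
Note that $1/(1-\gamma)=\beta+1$. Again we may assume that $K$ is positive recurrent.

(i) Take finite sets $A_i\uparrow V$ containing $o$, and let $\mu_i=|A_i|^{-1}\sum_{l\in A_i}K(l,\cdot)$. Then
\[
P_{\mu_i}(T_{A_i}>j)=|A_i|^{-1}\sum_{l\in A_i}P_l(\tau_{A_i}>j+1).
\]
By Lemma \ref{lem:return}(a), Theorem \ref{th:zero-one}(a) applies with $q=\beta$. Since $r_nt_n^\beta\asymp1$, almost surely $\sum_n(KZ_n)_l=\infty$ for some $l$. Proposition \ref{prop:basic}(iv) gives $P(\Phi_0)=0$.

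(ii) Fix $m$. For $t\ge t_m$ put
\[
d(t)=1+(3t_m-t)^+,\qquad f(t)=t^\beta/d(t),
\]
so that $1\le d(t)\le3t$. Writing $d=d(t)$, we claim that for $s\ge0$
\[
f(t+s)/f(t)\le1+C(s+s^{\beta+1})/d.
\]
If $s\le d/2$, the ratio is at most $(1+3s/d)^\beta(1-s/d)^{-1}\le1+Cs/d$. If $s>d/2$, it is at most $d(1+3s/d)^\beta\le Cd(s/d)^{\beta+1}\le Cs^{\beta+1}/d$. By Lemma \ref{lem:clock}(c), condition \eqref{eq:drift} holds for $d_n=d(t_n)$ with $L=CE[\tau^{\beta+1}]$, which does not depend on $m$.

The resulting control has $\delta_n=1$ for all large $n$. Theorem \ref{th:lower}(b), Proposition \ref{prop:basic}(iv) and Lemma \ref{lem:one} give
\[
P(\Phi_0^c|\cF_m)\le CL\sum_{n\ge m}\frac{y_n^0}{d_n},\qquad y_n^0=(KG_{m,n}Z_m)_o.
\]
We split the sum in two.

For $t_n\le2t_m$ we have $1/d_n\le1/t_m\le Cr_n/R_m$. Moreover $v_or_ny_n^0=vG_{m,n}Z_m-vG_{m,n+1}Z_m$, which telescopes. These terms therefore contribute at most $C\tZ_m/(v_oR_m)$.

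For $t_n>2t_m$ we have $\Gamma_n-\Gamma_m\ge t_n/2$, so
\[
y_n^0\le P(\tau>J_{m,n})\le P(\tau>t_n/4)+e^{-t_n/16}.
\]
The right side is summable in $n$, because $E[\tau^{\beta+1}]<\infty$. These terms therefore contribute $o(1)$ as $m\to\infty$.

We have shown that $P(\Phi_0^c|\cF_m)\le CL\tZ_m/(v_oR_m)+o(1)$. Since $\sum_nr_n^2/R_n=\infty$, Theorem \ref{th:mart} gives $\liminf_m\tZ_m/R_m=0$ a.s.\ on $\Pi_0$. By L\'evy's zero--one law, $\Phi_0$ holds a.s.\ on $\Pi_0$. Finally, $P(\Pi_0)>0$ by Theorem \ref{th:pol}.
\end{proof}

For $\gamma=1$, exponential moments take the place of polynomial ones.

\begin{theorem}[The case $\gamma=1$]\label{th:one}
Let $\gamma=1$ and $z\in\{0,1\}$. Then $\Pi_z=\Phi_z$ a.s., and:
\begin{itemize}
\item[(i)] if $c(1-\varrho)>1$, then $P(\Pi_z)>0$;
\item[(ii)] if $c(1-\varrho)<1$, or if $\sum_n\prod_{k\le n}(1-r_k)=\infty$, then $P(\Pi_z)=0$.
\end{itemize}
\end{theorem}

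\begin{proof}
We may assume that $K$ is positive recurrent. As $r_n\asymp R_n$, Theorem \ref{th:mart} gives
\begin{equation}\label{eq:summable}
\sum_n\tZ_n<\infty\qquad\text{a.s. on }\Pi_0.
\end{equation}
Since $(KZ_n)_l\le\tZ_n/v_l$, Proposition \ref{prop:basic}(iv) shows that $\Pi_0=\Phi_0$ a.s.

(i) Choose $x>\varrho$ with $c(1-x)>1$. Then choose a finite set $A$ and a constant $C_A$ with $P_v(T_A\ge j)\le C_Ax^j$ for all $j$. For the control $\delta_{n,l}=\ind_A(l)$, started from $\zeta_0=\vone$, we get
\[
v\zeta_n=P_v(T_A\ge J_{0,n})\le C_Ae^{-(1-x)\Gamma_n}=n^{-c(1-x)+o(1)}.
\]
Hence $\cE\le2\sum_nv\zeta_n/\min_{l\in A}v_l<\infty$, and Theorem \ref{th:lower}(a) applies.

(ii) We have $\tZ_n\ge\tZ_0\prod_{k<n}(1-r_k)$ with $\tZ_0>0$ a.s. If the series of these products diverges, \eqref{eq:summable} gives $P(\Pi_0)=0$. This covers $c<1$. If $c\ge1$ and $c(1-\varrho)<1$, choose $a$ with $1-\varrho<a<1/c$. As $\varrho>1-a$, the series $\sum_j(1-a)^{-j}P_v(T_A>j)$ diverges for every finite $A$. Theorem \ref{th:zero-one}(b), with $\mu_i=v$, gives $\sum_nr_ne^{a\Gamma_n}\tZ_n=\infty$ a.s. Since $r_ne^{a\Gamma_n}$ is bounded, we conclude again by \eqref{eq:summable}.
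\end{proof}

\section{Size of the probability of asymptotic polarization}\label{sec:size}

In this section $K$ is positive recurrent and $1/2<\gamma<1$. Let $g\in[0,2]$ be the largest constant such that
\[
\tfrac12\sum_{l,l'}v_lK(l,l')(f_l-f_{l'})^2\ge g\Var_v(f)\qquad\text{for all bounded }f.
\]
For reversible $K$ this is the usual spectral gap. Recall $N_\gamma$ from \eqref{eq:Neff}.

\begin{theorem}\label{th:size}
For $z\in\{0,1\}$ we have $P(\Pi_z)\le\exp(-\kappa N_\gamma)$. If $g>0$, then also
\[
P(\Pi_z)\ge\exp\big(-Cg^{-\gamma/(1-\gamma)}N_\gamma\big).
\]
The constants $\kappa$ and $C$ depend only on $(r_n)_n$ and $\theta$.
\end{theorem}

\begin{proof}
Let $\alpha=1/\gamma\in(1,2)$, so that $\sum_lv_l^\alpha=N_\gamma^{1-\alpha}$ and $\beta(\alpha-1)=1$. Splitting the sum at $n+1=y^\alpha$ shows that, for $y\ge1$ and $m\ge0$,
\begin{equation}\label{eq:psi}
\psi_m(y):=\sum_{n\ge m}r_n\min(1,yr_n)\asymp\min\big(y^{\alpha-1},\,y(m+1)^{1-2\gamma}\big).
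\end{equation}

\noindent{\em First step (upper bound):} We have $\tZ_\infty=E[\tZ_0]+\sum_{k\ge0}\sum_lr_{k-1}v_l\varepsilon_{k,l}$. Given the past, the $\varepsilon_{k,l}$, $l\in V$, are independent, centered and bounded by $1$. By Hoeffding's lemma and the trivial bound, the conditional mean of $e^{-x\varepsilon_{k,l}}$ is at most $e^{\min(x,x^2)}$ for $x\ge0$. Moreover,
\[
\sum_{k\ge0}\min\big(yr_{k-1},(yr_{k-1})^2\big)\le Cy^\alpha\qquad\text{for all }y>0,
\]
by \eqref{eq:psi} for $y\ge1$ and by $\sum_kr_k^2<\infty$ for $y<1$. Therefore, for $u>0$,
\[
P(\Pi_0)\le E[e^{-u\tZ_\infty}]\le\exp\big(-\theta u+Cu^\alpha N_\gamma^{1-\alpha}\big).
\]
Take $u=\epsilon N_\gamma$ with $C\epsilon^{\alpha-1}=\theta/2$.

\smallskip
\noindent{\em Second step (decay under a control):} Take any control, started from $\zeta_0=\vone$, and let $\bar\delta_n=\sum_lv_l\delta_{n,l}$. We claim that
\begin{equation}\label{eq:decay}
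v\zeta_n\le\|\zeta_n\|\le\exp\Big(-\kappa g\sum_{k<n}r_k\bar\delta_k\Big),
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(v)$. Under $P_v$, put $a=\zeta_{n,\xi_0}$, $b=\zeta_{n,\xi_1}$, $\delta=\delta_{n,\xi_0}$ and $b'=(1-\delta)b$. By Jensen's inequality, $\|\zeta_{n+1}\|^2\le E_v[((1-r_n)a+r_nb')^2]$. Since $E_v[a^2]=E_v[b^2]=\|\zeta_n\|^2$ and $b^2-b'^2\ge\delta b^2$, it follows that
\[
\|\zeta_n\|^2-\|\zeta_{n+1}\|^2\ge r_n(1-r_n)\mathcal D,\qquad \mathcal D=E_v[\delta b^2+(a-b')^2].
\]
Both $(a-b)^2$ and $\delta a^2$ are at most $2(\delta b^2+(a-b')^2)$. Hence $g\Var_v(\zeta_n)\le\mathcal D$ and $E_v[\delta a^2]\le2\mathcal D$. Using $(v\zeta_n)^2\le2a^2+2(a-v\zeta_n)^2$, we get
\[
\bar\delta_n\|\zeta_n\|^2\le3\Var_v(\zeta_n)+2E_v[\delta a^2]\le11\,\mathcal D/g.
\]
As $\sup_nr_n<1$, this proves \eqref{eq:decay}.

\smallskip
\noindent{\em Third step (choice of the control):} For positive numbers $u_n$ to be chosen, set
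\[
\delta_{n,l}=\min(1,u_nv_lr_n)\,\ind\{u_nv_l\ge1\}.
\]
When $\delta_{n,l}\ne0$ we have $r_n\le\delta_{n,l}\le u_nv_lr_n$. Hence
\begin{equation}\label{eq:energy}
\cE\le2\sum_nu_nr_n\sum_lv_l\delta_{n,l}(K\zeta_n)_l=2\sum_nu_n(v\zeta_n-v\zeta_{n+1}).
\end{equation}
Let $F_m(u)=\sum_{l:\,uv_l\ge1}v_l\psi_m(uv_l)$. This is the value of $\sum_{n\ge m}r_n\bar\delta_n$ when $u_n\equiv u$. By \eqref{eq:psi}, there is $\lambda\ge2$, depending only on $(r_n)_n$, such that for all $m$ and $u$
\[
F_m(\lambda u)\ge3F_m(u).
\]
Also by \eqref{eq:psi}, since the agents with $uv_l<1$ contribute at most $1$ to $\sum_lv_l(uv_l)^{\alpha-1}$,
\[
F_0(u)\ge\kappa\big((u/N_\gamma)^{\alpha-1}-1\big).
\]
Choose $\Lambda=C/g\ge1$ so large that $e^{-\kappa g\Lambda}\le1/(2\lambda)$, with the constant $\kappa$ of \eqref{eq:decay}. Then choose $u=CN_\gamma\Lambda^\beta$ so that $F_0(u)\ge3\Lambda$.

We define times $0=n_0<n_1<\dots$ with $F_{n_j}(\lambda^ju)\ge3\Lambda$. From time $n_j$ on, use $u_n=\lambda^ju$ until the first time $n_{j+1}$ at which $\sum_{n_j\le k<n_{j+1}}r_k\bar\delta_k\ge\Lambda$. This sum is at most $\Lambda+1\le2\Lambda$. So $F_{n_{j+1}}(\lambda^ju)\ge\Lambda$ and $F_{n_{j+1}}(\lambda^{j+1}u)\ge3\Lambda$, and the construction continues.

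By \eqref{eq:decay}, $v\zeta_{n_j}\le(2\lambda)^{-j}$, so the non-increasing sequence $v\zeta_n$ tends to $0$. By \eqref{eq:energy},
\[
\cE\le2\sum_j\lambda^ju\,(2\lambda)^{-j}=4u.
\]
Theorem \ref{th:lower}(a) gives $P(\Pi_0)\ge\theta^{4u}$, which is the lower bound.
\end{proof}

\section{Application to some classes of networks}\label{sec:ex}

\begin{example}[Every regime occurs]
Let $V=\{0,1,2,\dots\}$. Each agent $l\ge1$ listens only to $l-1$, and agent $o=0$ listens to $l\ge0$ with weight $\pi_l>0$. Then $P(\tau=l+1)=\pi_l$.

Suppose that $\pi_l$ is of order $l^{-1-a}$ with $a>1$, and let $1/2<\gamma<1$. Polarization has positive probability exactly when $\gamma<a/(a+1)$, and fixation exactly when $\gamma<(a-1)/a$. For instance, with $a=2$, every $\gamma\in(1/2,2/3)$ gives polarization without fixation.

Suppose instead that $\pi_l=(1-x)x^l$ with $0<x<1$. Then $v=\pi$, and $P_v(T_{\{0\}}>j)=x^{j+1}$, while $P_v(T_A>j)\ge x^{\max A+j+1}$ for every finite non-empty $A$. So $\varrho=x$, and for $\gamma=1$ the critical value is $c=1/(1-x)$. It can be any number larger than $1$.
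\end{example}

\begin{example}[Infinite undirected graphs]
Let each agent weigh her neighbours equally in an infinite, connected, locally finite graph, such as $\mathbb Z^d$. The invariant measure given by the degrees is infinite, so $K$ is not positive recurrent. By Theorem \ref{th:null}, almost surely no inclination converges to a barrier, even for constant $r_n$. On a finite graph, constant $r_n$ makes polarization certain \cite{ACG}.
\end{example}

\begin{example}[Large scale-free networks]
Consider connected undirected graphs on $N$ vertices, with equal weights on the neighbours and spectral gap bounded below. Suppose that the $l$-th largest degree is of order $(N/l)^{1/(\chi-1)}$, with $\chi>2$. Since $v$ is proportional to the degrees, Theorem \ref{th:size} shows that, for $1/2<\gamma<1$, the quantity $-\ln P(\Pi_z)$ is of order
\[
N\quad\text{if }\gamma>\frac1{\chi-1},\qquad\qquad
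N^{\frac{\chi-2}{(\chi-1)(1-\gamma)}}\quad\text{if }\gamma<\frac1{\chi-1}.
\]
Thus, for $2<\chi<3$, there is a further transition at $\gamma=1/(\chi-1)$, below which the hubs determine the probability of polarization. For these $\chi$, both orders are larger than $1/\sum_lv_l^2$, the order that the variance of $\tZ_\infty$ would suggest.
\end{example}

\appendix

\section{Some auxiliary results}

\begin{lemma}\label{lem:clock}
Under Assumption \ref{ass:r} the following hold.
\begin{itemize}
\item[(a)] If $K$ is positive recurrent, then for each $l$ we have $\|K_{m,n}(l,\cdot)-v\|_1\to0$ as $\Gamma_n-\Gamma_m\to\infty$.
\item[(b)] Let $\gamma>1/2$, let $G$ be substochastic, $\mu$ a sub-probability vector, and $H(s)=\mu e^{s(G-I)}\vone$. Then $e^{-u}H(s)\le H(s+u)\le H(s)$ for $s,u\ge0$, and $\mu G_{k,n}\vone\asymp H(\Gamma_n-\Gamma_k)$.
\item[(c)] For $q\ge1$ and $k\ge0$ we have $E[(t_{\nu_k}-t_k)^q]\le CE[\tau^q]$.
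\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $r_*=\sup_nr_n<1$ and $\widehat K=(1-r_*)I+r_*K$. This matrix is irreducible, aperiodic and positive recurrent, so $\widehat K^j(l,\cdot)\to v$ in $\ell^1$. We have $(1-r_j)I+r_jK=(1-r_j/r_*)I+(r_j/r_*)\widehat K$. Hence $K_{m,n}=E[\widehat K^{\widehat J}]$, where $\widehat J$ is a sum of independent Bernoulli variables with total mean $(\Gamma_n-\Gamma_m)/r_*$. By Chebyshev's inequality, $\widehat J\to\infty$ in probability.

(b) The sequence $\mu G^j\vone$ is non-increasing, and $H(s)$ is its Poisson$(s)$ average. Also $e^{u(G-I)}\ge e^{-u}I$ entrywise. These two facts give the bounds on $H(s+u)$.

Let $s_j=r_j/(1-r_j)$, so that $s_j\ge r_j$ and $\sum_j(s_j-r_j)\le C$. Entrywise,
\[
(1-r_j)I+r_jG\le(1-r_j)e^{s_jG}\le e^{s_j-r_j}e^{s_j(G-I)}.
\]
Moreover, $B_j$ is stochastically dominated by a Poisson$(s_j)$ variable, since $e^{-s_j}\le1-r_j$. With $s=\sum_{j=k}^{n-1}s_j$ we obtain $H(s)\le\mu G_{k,n}\vone\le CH(s)$. Finally, $0\le s-(\Gamma_n-\Gamma_k)\le C$.

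(c) Let $i'$ be the index of the first success after a given index $i$. The event $\{t_{i'}-t_i>1+s\}$ requires failures at consecutive indices, starting from $i+1$, whose $r_j$ sum to more than $s$. Its probability is thus at most $e^{-s}$. Given $\tau$, the variable $t_{\nu_k}-t_k$ is a sum of $\tau$ such increments, and Minkowski's inequality applies.
\end{proof}

\begin{lemma}\label{lem:return}
Let $K$ be positive recurrent, let $A\ni o$ be finite, and let $q>1$. If $E[\tau^q]=\infty$, then:
\begin{itemize}
\item[(a)] $E_l[\tau_A^q]=\infty$ for some $l\in A$;
\item[(b)] $\sum_{j\ge0}(j+1)^{q-2}P_v(T_A>j)=\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Start from $o$ and write $\tau=\ell_1+\dots+\ell_{\sigma}$, where the $\ell_i$ are the times between consecutive visits to $A$. The chain observed on $A$ is finite and irreducible, so $\sigma$ has a geometrically decaying tail. The event $\{\sigma\ge i\}$ is determined by the first $i-1$ excursions. By Minkowski's inequality and the strong Markov property,
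\[
E[\tau^q]^{1/q}\le\max_{l\in A}E_l[\tau_A^q]^{1/q}\sum_{i\ge1}P(\sigma\ge i)^{1/q},
\]
and the last series converges.

(b) By stationarity, for $i\ge1$,
\begin{align*}
P_v(T_A=i)&=P_v(\xi_1,\dots,\xi_i\notin A)-P_v(\xi_0,\dots,\xi_i\notin A)\\
&=\sum_{l\in A}v_lP_l(\tau_A>i).
\end{align*}
The series in (b) equals $\sum_{i\ge1}P_v(T_A=i)\sum_{j<i}(j+1)^{q-2}$. It is therefore at least $\kappa\sum_{l\in A}v_l\sum_{i\ge1}i^{q-1}P_l(\tau_A>i)$, which is infinite by (a).
\end{proof}

\end{document}
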